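\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\bU{\mathbf U}
\def\bw{\mathbf w}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\cL{\mathcal L}
\def\ls{\lesssim}

\begin{document}

\title{\bf Stability and Instability of Large-Amplitude Wave Patterns for the Inflow Problem of the Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inflow problem for a viscous, heat-conducting ideal gas on the half line, without assuming that the boundary layer is weak. First we prove that every wave pattern free of compression is asymptotically stable. Such a pattern consists of an expansive (subsonic or transonic) boundary layer, a 1-rarefaction wave, a viscous contact wave and a 3-rarefaction wave. All four amplitudes, the adiabatic exponent $\gamma$ and the transport coefficients are arbitrary. Then we show that the same statement is false for compressive layers. Under an explicit condition, the superposition of a boundary layer and a contact wave is nonlinearly unstable for generic $H^1$ perturbations. Such patterns exist for every $\gamma>1$ when $\mu c_p/\kappa>(\gamma+1)/2$. The proofs use a modified relative entropy and a duality argument.
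\end{abstract}

\section{Introduction}

We consider the full compressible Navier--Stokes equations on the half line,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[1mm]
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\[1mm]
[\rho(e+\frac{u^2}2)]_t+[\rho u(e+\frac{u^2}2)+pu]_x=\kappa\theta_{xx}+\mu(uu_x)_x,
\end{array}\right.\qquad x>0.
\end{equation}
The gas is ideal and polytropic: $p=R\rho\theta$ and $e=c_v\theta$, with $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. The constants $R,\mu,\kappa$ are positive and $\gamma>1$. The solution tends to a constant state as $x\to\infty$, and
\begin{equation}\label{BC}
(\rho,u,\theta)(t,0)=(\rho_-,u_-,\theta_-),\qquad \rho_-,\ u_-,\ \theta_->0 .
\end{equation}
Since gas enters through the boundary, this is called the inflow problem. We write ${\rm Pr}=\mu c_p/\kappa$, where $\mu$ is the longitudinal viscosity in \eqref{NS}.

Matsumura \cite{M} proposed a description of the large-time behavior for data of any size. The solution should approach a superposition of waves of the Euler equations that move away from the boundary, and of a stationary boundary layer solution (BL-solution) that joins them to \eqref{BC}. For the isentropic system, Matsumura and Nishihara \cite{MN} proved stability of expansive layers of any amplitude and of weak compressive layers.

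For the full system, Huang, Li and Shi \cite{HLS} treated weak layers together with rarefaction waves. Qin and Wang \cite{QW1} proved stability of the superposition of a weak subsonic layer, a weak contact wave and a rarefaction wave, and in \cite{QW2} they treated weak transonic layers. See also \cite{NN}, and \cite{HW} for large perturbations of weak layers. Recently X.~Huang, Kang, Lee and Oh \cite{HKLO} added a weak viscous shock, again for a weak layer and a weak contact wave. The theory of the contact wave in \cite{HMX,HLM} also requires small amplitude. Strong contact waves have been studied for particular classes of data in \cite{Zh}.

Wang, Yang and Yu \cite{WYY} determined all BL-solutions of large amplitude. Their stability reduces, for a single noncharacteristic layer, to a spectral condition \cite{NZ}. This condition has been examined numerically for isentropic gas \cite{CHNZ} and, near a standing shock, related to the stability of the shock \cite{Z}; for the latter see \cite{H}. Serre and Zumbrun \cite{SZ} found spectrally unstable layers when $\gamma>2$. It has remained unclear whether the smallness assumed in the theorems on composite waves is needed, in particular for $1<\gamma\le2$.

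We show that the answer depends on the direction of the layer. Call it \emph{expansive} if the velocity increases away from the boundary, and \emph{compressive} if it decreases. Our results are roughly as follows.

\smallskip
(I) Every pattern made of an expansive layer, rarefaction waves and a contact wave is asymptotically stable. No amplitude is restricted, and $\gamma,\mu,\kappa$ are arbitrary (Theorem \ref{thmA}). This includes all transonic layers.

\smallskip
(II) A compressive layer can amplify the sound waves that it reflects. If a contact wave sends enough of them back, the superposition is unstable for generic $H^1$ perturbations (Theorem \ref{thmB}). This happens for every $\gamma>1$ when ${\rm Pr}>(\gamma+1)/2$ (Corollary \ref{cor}). Hence the theorem of \cite{QW1} does not extend to arbitrary amplitudes.

\smallskip
The proof of (I) has two new ingredients. In the usual relative entropy we replace the pressure of the profile by its total normal stress. This gives an exact identity whose terms have the right sign along any expansive layer, because of a differential inequality for the layer (Lemma \ref{lemBL}). A strong contact wave produces an error term that is not small. We remove it by letting the temperature of the profile relax toward that of the solution, a device borrowed from data assimilation \cite{AOT}. The acoustic part of that error is estimated with a multiplier of the type used in \cite{HLM}.

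Amplification by repeated reflection is known for inviscid systems with large waves or with boundaries \cite{Sch,ST}, and it is known that a viscous layer determines an effective boundary condition \cite{GS}. For (II) we compute that condition, construct an approximate solution of the adjoint problem, and test the nonlinear equations against it. No spectral information on the layer is used.

We now change coordinates. Replacing $\theta$ by $R\theta$, dividing \eqref{NS} by $\rho_-u_-$ and rescaling $(t,x)$, we may assume $R=\mu=\rho_-u_-=1$. Then $c_p=c_v+1$ and ${\rm Pr}=c_p/\kappa$. Let $\xi$ be the mass between the boundary and a given point, and let $v=1/\rho$. From now on $x=\xi-t$ denotes the Lagrangian coordinate, and $D=\partial_t+\partial_\xi$ is the time derivative at fixed $x$. The problem for $\bU=(v,u,\theta)$ becomes
\begin{equation}\label{L}
\left\{\begin{array}{l}
Dv=u_\xi,\qquad Du=\tau_\xi,\qquad c_vD\theta=q_\xi+\tau u_\xi,\qquad \xi>0,\\[1mm]
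\bU(t,0)=\bU_-,\qquad \bU(t,+\infty)=\bU_+,
\end{array}\right.
\end{equation}
where $p=\theta/v$, $\tau=u_\xi/v-p$, $q=\kappa\theta_\xi/v$ and $u_-=v_-$. In the variable $x$ the characteristic speeds are $\lambda_1=-a$, $\lambda_2=0$ and $\lambda_3=a$, with $a=\sqrt{\gamma p/v}$. A state with $u=v$ has Mach number $1/a$.

\smallskip
{\bf Notations.} The norms of $L^2$, $H^1$ and $L^\infty$ in space are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. We write $A\ls B$ for $A\le CB$. The constants $c,C>0$ may depend on $\gamma$, $\kappa$ and the wave pattern, but not on time. We set $\Phi(y)=y-1-\ln y$ and $\eta=x/\sqrt t$.

\section{Preliminaries and main results}

\subsection{BL-solution}

A BL-solution is a nonconstant stationary solution $\bU^B=(V,U,\Theta)(\xi)$ with $V,\Theta>0$, $\bU^B(0)=\bU_-$ and a limit $\bU_*$ at infinity. It has $V=U$. With $P=\Theta/V$ and
\[
S=P-\frac{U'}V=p_*+u_*-U,\qquad Q=\frac{\kappa\Theta'}{V},
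\]
the stationary equations read
\begin{equation}\label{ODE}
U'=\Theta-SU,\qquad Q=c_v(\Theta-\theta_*)+p_*(U-u_*)-\tfrac12(U-u_*)^2 .
\end{equation}
We recall the following from \cite{QW1,QW2,WYY}. The end state is subsonic ($a_*>1$) or transonic ($a_*=1$). In the subsonic case it is a saddle of \eqref{ODE}, and the two branches of its stable manifold give the layers with $u_-<u_*$ and with $u_->u_*$. In the transonic case $u_-<u_*$. In both cases
\begin{equation}\label{decay}
|\partial_\xi^n(\bU^B-\bU_*)|\le C_n(1+\xi)^{-n-1},\qquad n\ge0,
\end{equation}
and in the subsonic case the decay is exponential.

\begin{lemma}\label{lemBL}
Every BL-solution satisfies $S>0$ and $U'\Theta'<0$. If it is expansive, then
\begin{equation}\label{key}
Q'=SU'+c_v\Theta'>0,\qquad \frac{\kappa(\Theta')^2}{V}\le(\Theta-\theta_*)\,SU' .
\end{equation}
\end{lemma}

For a subsonic layer, the slope $k=\Theta'/U'$ is negative and bounded, since the orbit is tangent to the stable direction of the saddle. Let $w$ be the probability density on $(0,\infty)$ proportional to $U\exp\big(-\int_0^\xi(c_vU/\kappa-k)\big)$. We define
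\begin{equation}\label{defN}
\Gamma=\int_0^\infty(U+\kappa k)\,w\,d\xi-u_*,\qquad
N=\frac{\Gamma}{c_v\sqrt{\gamma\theta_*}},\qquad M=\frac1{a_*}.
\end{equation}
The number $N$ determines how the layer reflects long sound waves.

\begin{lemma}\label{lemN}
{\rm (a)} If the layer is expansive, or if ${\rm Pr}\le1$, then $N<0$.

{\rm (b)} If ${\rm Pr}>(\gamma+1)/2$, there are subsonic compressive layers with $M<N<1$.
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Viscous contact wave}

Let $\bU_m$ and $\bU^*$ have the same velocity $u_m$ and pressure $p_m$, and put $\nu=\kappa p_m/c_p$. For any $\theta_m,\theta^*>0$, the equation $\Theta_t=\nu(\ln\Theta)_{xx}$ has a monotone self-similar solution $\Theta^c(\eta)$ with limits $\theta_m$ at $-\infty$ and $\theta^*$ at $+\infty$ \cite{DP}. All its derivatives in $\eta$ are $O(e^{-c\eta^2})$. As in \cite{HMX}, the viscous contact wave is
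\[
\bU^c=(V^c,U^c,\Theta^c)=\Big(\frac{\Theta^c}{p_m},\ u_m+\frac{\nu}{p_m}(\ln\Theta^c)_x,\ \Theta^c\Big).
\]
It solves the mass equation exactly and the other two up to $O(t^{-3/2}e^{-c\eta^2})$.

\begin{lemma}\label{lemm}
The function $m=\Theta^c+\frac12\eta\,\Theta^c_\eta$ solves $m_t=\nu(m/\Theta^c)_{xx}$ and lies between two positive constants.
\end{lemma}

\begin{proof}
The functions $\ell\,\Theta^c(\sqrt\ell\,\eta)$, $\ell>0$, all solve the diffusion equation. Differentiation at $\ell=1$ gives the equation for $m$. Put $j=2m/\Theta^c$ and $r=\eta^2\Theta^c$. On each half line, as functions of $\ln|\eta|$, they satisfy
\[
\dot r=rj,\qquad \dot j=(j-2)\Big(1-\frac r{2\nu}\Big).
\]
The set $\{j\le0,\ r\le2\nu\}$ is forward invariant and the set $\{j\le0,\ r\ge2\nu\}$ is backward invariant. Since $r$ runs from $0$ to $\infty$, neither set is visited. So $m>0$, and $m$ has positive limits at $\pm\infty$.
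\end{proof}

\subsection{Rarefaction wave}

Consider an $i$-rarefaction wave, $i=1,3$, in which $\lambda_i$ increases from $\sigma_l$ to $\sigma_r$. Let $\sigma(t,x)$ solve $\sigma_t+\sigma\sigma_x=0$ with a smooth initial value $\sigma_0$ that rises from $\sigma_l$ to $\sigma_r$. We require $\sigma_0'\ge0$ to be supported in $[0,1]$ and to be increasing and then decreasing. Let $\bU^{R_i}$ be the state on the rarefaction curve with $\lambda_i=\sigma$.

This is an exact solution of the Euler equations. It is constant outside $\sigma_lt\le x\le1+\sigma_rt$, and its distance from the centered wave tends to zero uniformly. Along characteristics,
\[
\sigma_x=\frac{\sigma_0'}{1+t\sigma_0'},\qquad \sigma_{xx}=\frac{\sigma_0''}{(1+t\sigma_0')^3},
\]
and $|\sigma_0''|\ls(\sigma_0')^{1/2}$. Hence $U^{R_i}_x\ge0$, and for $t\ge1$
\begin{equation}\label{rar}
\|\bU^{R_i}_x\|_{L^1}\ls1,\qquad \|\bU^{R_i}_x\|_\infty+\|\bU^{R_i}_{xx}\|_{L^1}\ls t^{-1},\qquad \|\bU^{R_i}_{xx}\|_\infty\ls t^{-1/2}.
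\end{equation}

\subsection{Main results}

By a \emph{wave pattern} we mean a chain of states
\[
\bU_-\ \xrightarrow{\ BL\ }\ \bU_*\ \xrightarrow{\ R_1\ }\ \bU_m\ \xrightarrow{\ CD\ }\ \bU^*\ \xrightarrow{\ R_3\ }\ \bU_+
\]
in which any wave may be absent. If $R_1$ is present we require $\lambda_1(\bU_*)\ge-1$, so that the wave lies in the domain. Fix $\delta>0$ with $4\delta<\min\{1,a_m,a^*\}$, and let $\cC_j=\{|x|\le j\delta t\}$. For large $t$, the cone $\cC_3$ meets neither the boundary nor a rarefaction wave.

Let $\bU^C$ be obtained from $\bU^c$ by multiplying its difference from the inviscid contact discontinuity by a smooth cutoff in $x/t$, equal to $1$ near $0$ and supported in $\cC_1$. This changes $\bU^c$ by $O(e^{-ct})$. The superposition wave is
\begin{equation}\label{prof}
\bar\bU=(V,U,\Theta)=\bU^B+\bU^O-\bU_*,\qquad \bU^O=\bU^{R_1}+\bU^C+\bU^{R_3}-\bU_m-\bU^* .
\end{equation}
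It satisfies the boundary condition exactly. From now on, quantities of the layer carry the superscript $B$.

The problem is autonomous, so we may prescribe the data at any time $T$:
\begin{equation}\label{data}
\bU(T)=\bar\bU(T)+\bw_0,\qquad \bw_0\in H^1_0(0,\infty).
\end{equation}
We write $\bw=(\phi,\psi,\zeta)=\bU-\bar\bU$. By a solution we mean one with $\bw$ continuous in time with values in $H_0^1$ and with
\[
\cN(t)^2=\sup_{[T,t]}\|\bw\|_1^2+\int_T^t\big(\|\bw_\xi\|^2+\|(\psi_{\xi\xi},\zeta_{\xi\xi})\|^2\big)\,dt'
\]
finite for each $t$.

\begin{theorem}\label{thmA}
Let $\gamma>1$ and $\kappa>0$. Consider any wave pattern whose boundary layer is expansive or absent. There are constants $T_0,\varepsilon_0,C>0$ such that, if $T\ge T_0$ and $\|\bw_0\|_1\le\varepsilon_0$, then \eqref{L}, \eqref{data} has a unique global solution. It satisfies
\[
\cN(\infty)^2\le C\big(\|\bw_0\|_1^2+T^{-1/8}\big),\qquad \lim_{t\to\infty}\ \sup_{\xi>0}|\bU-\bar\bU|(t,\xi)=0 .
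\]
\end{theorem}

Taking $T$ large only means that the outer waves are spread out initially. It plays the role of the small smoothing parameter for the strong rarefaction wave in \cite{QW1}. The layer does not depend on $T$.

For the second result, consider a subsonic layer from $\bU_-$ to $\bU_*$ with $N\ne1$, followed by a contact wave from $\bU_*$ to $\bU_+$. Put
\[
\Lambda=\frac{1+M}{1-M},\qquad r_c=\frac{a_+-a_*}{a_++a_*}=\frac{\sqrt{\theta_*}-\sqrt{\theta_+}}{\sqrt{\theta_*}+\sqrt{\theta_+}},\qquad
\varrho=r_c\,\frac{1+N}{1-N}.
\]

\begin{theorem}\label{thmB}
Suppose that $\varrho^2>\Lambda$, so that
\[
\alpha=\frac{\ln|\varrho|}{\ln\Lambda}-\frac12>0 .
\]
Fix any large $T$ and any $0\le\beta<\min\{\alpha,\frac14\}$. Consider the set of $\bw_0$ for which \eqref{L}, \eqref{data} has a global solution that stays in a compact subset of $\{v>0,\ \theta>0\}$ and satisfies $\cN(t)=O(t^\beta)$. This set is of first category in $H^1_0$.
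\end{theorem}

Thus for generic data, however small, either the solution fails to converge uniformly to $\bar\bU$, or $\limsup_{t\to\infty} t^{-\beta}\cN(t)=\infty$. In either case the conclusion of Theorem \ref{thmA} fails.

The exponent $\alpha$ has a simple meaning. A sound pulse travels back and forth between the boundary and the receding contact wave. Each round trip multiplies the time and the width of the pulse by $\Lambda$, and its amplitude by $\varrho/\Lambda$. So the $L^2$ norm of the pulse grows like $t^\alpha$, and for $\alpha>\frac12$ its amplitude grows too.

\begin{corollary}\label{cor}
Let $\gamma>1$ and ${\rm Pr}>(\gamma+1)/2$. There is a subsonic compressive layer such that Theorem \ref{thmB} applies, with $\alpha>\frac12$, whenever $\theta_+/\theta_*$ is large enough or small enough.
\end{corollary}

\begin{proof}
The layer of Lemma \ref{lemN}(b) has $(1+N)/(1-N)>\Lambda$. Moreover $|r_c|\to1$ as $\theta_+/\theta_*$ tends to $0$ or $\infty$.
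\end{proof}

{\bf Remarks.} (1) For $\gamma=7/5$ the condition is ${\rm Pr}>1.2$. A gas with usual Prandtl number $0.71$ satisfies it once the bulk viscosity exceeds $0.36$ times the shear viscosity.

(2) Two questions are not settled here. Theorem \ref{thmB} does not determine the limiting behavior of the unstable solutions, and it does not exclude uniform convergence with $\cN$ unbounded. Also, we do not prove stability for large compressive layers with $\varrho^2\le\Lambda$. By Lemma \ref{lemN}(a), all compressive layers are of this kind when ${\rm Pr}\le1$.

\section{Stability analysis}

\subsection{Reformulation of the problem}

For any profile $(V,U,\Theta)$ with $V,\Theta>0$ we set
\[
P=\frac\Theta V,\qquad S=P-\frac{U_\xi}V,\qquad Q=\frac{\kappa\Theta_\xi}V,
\]
and we define the residuals
\begin{equation}\label{res}
f_0=DV-U_\xi,\qquad f_1=DU+S_\xi,\qquad f_2=c_vD\Theta-Q_\xi+SU_\xi .
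\end{equation}
Let $b=(U^B)'\ge0$, $\omega=(1+\xi)^{-1}$, $G=(t+x^2)^{-1}$ and $G_1=G\,\mathbf 1_{\cC_1}$. The harmless errors will be bounded by
\[
E=\omega^2\min\{1,\xi/t\}+\omega|\bU^O_\xi|+\sum_{i=1,3}\big(|\bU^{R_i}_{\xi\xi}|+|\bU^{R_i}_\xi|^2\big)+t^{-3/2}e^{-c\eta^2},
\]
with $c>0$ small. By \eqref{rar},
\begin{equation}\label{E}
\|E\|_{L^1}\ls t^{-1}\ln t\ls t^{-7/8},\qquad \|E\|\ls t^{-3/4}.
\end{equation}

\begin{lemma}\label{lemprof}
For large $t$, the functions $V,\Theta,S$ of the profile \eqref{prof} lie between positive constants, and
\begin{equation}\label{resE}
|f_0|+|f_{0\xi}|+|f_1|+|f_2|\ls E,\qquad |\bar\bU_\xi|^2+|\bar\bU_{\xi\xi}|^2\ls b+G_1+E .
\end{equation}
Up to errors $O(G_1+E)$,
\begin{equation}\label{coef}
SU_\xi\ge S^Bb,\qquad -V\,DS\ge V^Bb,\qquad Q_\xi\ge0,\qquad
\frac{\kappa\Theta_\xi^2}{V\Theta}\le\Big(1-\frac{\theta_*}{\theta_-}\Big)S^Bb .
\end{equation}
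In $\cC_3$ we have $\partial_\xi^n(\bar\bU-\bU^c)=O(t^{-n-1})$ for $n\le2$. In particular $P-p_m$, $S-p_m$ and $U_\xi$ are $O(t^{-1})$ there.
\end{lemma}

\begin{proof}
The last statements follow from \eqref{decay}. Up to $O(t^{-1/2})$ in $C^1$, the profile equals $\bU^B$ for $\xi\le\sqrt t$ and $\bU^O$ for $\xi\ge\sqrt t$. This gives the positive bounds.

For any smooth function $F$,
\[
F(\bar\bU)-F(\bU^B)=O(\min\{1,\xi/t\}),\qquad F(\bar\bU)-F(\bU^O)=O(\omega).
\]
The derivatives of $\bU^B$ are $O(\omega^2)$, and the three outer waves vary on disjoint sets. Hence every term that couples two waves is $O(E)$. So are the viscous terms of the rarefaction waves and the residuals of $\bU^C$. By \eqref{key} and \eqref{ODE}, the first two derivatives of $\bU^B$ are $O(b)$. This proves \eqref{resE}.

For \eqref{coef} it now suffices to consider each wave separately. Since $SV=\Theta-U_\xi$, we have
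\begin{equation}\label{DS}
-V\,DS=S\,DV-D\Theta+DU_\xi .
\end{equation}
The contact wave contributes $O(G_1)$ to all four quantities. A rarefaction wave contributes $SU^{R_i}_\xi\ge0$ to the first, $(S+P^{R_i}/c_v)U^{R_i}_\xi+O(E)$ to the second, and $O(E)$ to the others. For the layer, $DS^B=-b$. The last two inequalities follow from \eqref{key} and $\Theta^B\le\theta_-$.
\end{proof}

Local existence and uniqueness for \eqref{L}, \eqref{data} are standard; see \cite[Proposition 3.1]{QW1}. Global existence therefore follows by continuation from the next estimate. In this section, time integrals are taken over $[T,t_1]$, and
\[
\cN_1^2=\cN(t_1)^2+\iint G_1(\phi^2+\zeta^2),\qquad \mathcal E_0=\|\bw_0\|_1^2+T^{-1/8}.
\]

\begin{proposition}[A priori estimate]\label{prop}
There are $\varepsilon_1\in(0,1)$, $T_0$ and $C$ with the following property. If $T\ge T_0$ and a solution on $[T,t_1]$ satisfies $\cN_1\le\varepsilon_1$, then $\cN_1^2\le C\mathcal E_0$.
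\end{proposition}

We assume $\cN_1\le\varepsilon_1$ until the end of its proof. Note that $\|\bw\|_\infty^2\le2\|\bw\|\,\|\bw_\xi\|$ gives $\int\|\bw\|_\infty^4\,dt\ls1$.

\subsection{A relative entropy identity}

\begin{lemma}\label{lemid}
Let $(v,u,\theta)$ solve \eqref{L}, and let $(V,U,\Theta)$ be any profile with $V,\Theta>0$. Put $X=v/V$, $Y=\theta/\Theta$, $\psi=u-U$ and
\[
\mathcal H=\tfrac12\psi^2+SV\,\Phi(X)+c_v\Theta\,\Phi(Y).
\]
Then
\begin{align}
D\mathcal H&+\mathcal J_\xi+\frac{(u_\xi-YU_\xi)^2}{vY}+\frac{\kappa\Theta Y_\xi^2}{vY^2}
+SU_\xi\,\Phi\Big(\frac YX\Big)-V(DS)\,\Phi(X)+Q_\xi\,\Phi\Big(\frac1Y\Big)\nonumber\\
&=Q\Big(\frac1Y-\frac1X\Big)\frac{Y_\xi}Y-Sf_0\ln X-f_1\psi-f_2\ln Y,\label{id}
\end{align}
where $\mathcal J=-\psi(\tau+S)-(1-Y^{-1})q+Q\ln Y-Q\Phi(1/Y)$.
\end{lemma}

The usual relative entropy has $\Theta=PV$ in place of $SV$.

\begin{proof}
By \eqref{L} and \eqref{res},
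\begin{align*}
D(\psi^2/2)&=\psi(\tau+S)_\xi-f_1\psi,\\
D(SV\Phi(X))&=(V\,DS+SU_\xi)\Phi(X)+S(1-X^{-1})(u_\xi-XU_\xi)-Sf_0\ln X,\\
D(c_v\Theta\Phi(Y))&=(1-Y^{-1})(q_\xi+\tau u_\xi)-(Q_\xi-SU_\xi+f_2)\ln Y .
\end{align*}
Write $\psi(\tau+S)_\xi=(\psi(\tau+S))_\xi-(u_\xi-U_\xi)(\tau+S)$. Leaving aside this derivative, the residuals and $V(DS)\Phi(X)$, the terms without $q$ and $Q$ add up to
\[
-\frac{\tau}{Y}(u_\xi-YU_\xi)-\frac{Su_\xi}X+SU_\xi\Big(1+\ln\frac YX\Big).
\]
Since $\tau=(u_\xi-YU_\xi)/v-SY/X$, this equals $-(u_\xi-YU_\xi)^2/(vY)-SU_\xi\Phi(Y/X)$.

Next, $q=QY/X+\kappa\Theta Y_\xi/v$, so
\[
(1-Y^{-1})q_\xi-Q_\xi\ln Y=\big((1-Y^{-1})q-Q\ln Y\big)_\xi-\frac{\kappa\Theta Y_\xi^2}{vY^2}+Q(1-X^{-1})\frac{Y_\xi}Y .
\]
Finally, split $1-X^{-1}=(Y^{-1}-X^{-1})+(1-Y^{-1})$ and use $(1-Y^{-1})Y_\xi/Y=(\Phi(1/Y))_\xi$.
\end{proof}

\subsection{Estimates near the contact wave}

In this subsection we use the variables $(t,x)$. We first show that the pressure is close to $p_m$ in the cone. Let $\pi=p-p_m$.

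\begin{lemma}\label{lemac}
We have $\displaystyle\iint_{\cC_2}G\,\pi^2\ls T^{-1/4}$.
\end{lemma}

\begin{proof}
On $\cC_3$ put $\tilde\bw=(v-V^c,\ u-u_m,\ \theta-\Theta^c)$. By Lemma \ref{lemprof}, with norms taken over $\cC_3$,
\[
\sup_t\|\tilde\bw\|+\int\big(\|\tilde\bw_x\|^2+\|\tilde\bw\|_\infty^4\big)dt\ls1,\qquad \|\tilde\bw\|_\infty\ls\varepsilon_1+T^{-1/2}.
\]
Let $\tilde u=u-u_m$ and $\Pi=v\pi=\theta-p_mv$. Then $\Pi$ is a linear combination of the components of $\tilde\bw$, and
\[
\tilde u_t+\pi_x=(u_x/v)_x,\qquad \Pi_t+\gamma p_mu_x=(\gamma-1)(q_x+u_x^2/v-\pi u_x).
\]
Let $\chi_1(x/t)\ge0$ be a cutoff equal to $1$ on $\cC_2$ and supported in $\cC_3$. Put $g=t^{-1/2}e^{K_1\arctan\eta}\chi_1$. Since $t^{-1/2}|V^c_x|\ls G$, we can fix $K_1$ so large that
\[
g_x,\ (gV^c)_x\ \ge\ c\chi_1G-Ct^{-3/2}.
\]
Also $|g|\ls t^{-1/2}$, $|g_x|\ls t^{-1}$ and $|g_t|\ls t^{-3/2}$. The two equations give
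\begin{align*}
\frac12\int\big[(gV^c)_x\pi^2+\gamma p_mg_x\tilde u^2\big]
={}&\frac d{dt}\int g\tilde u\Pi-\int g_t\tilde u\Pi+\int\Big[(g\Pi)_x\frac{u_x}v+(\gamma-1)(g\tilde u)_xq\Big]\\
&+\int g\Big[(v-V^c)\pi\pi_x-(\gamma-1)\tilde u\Big(\frac{u_x^2}v-\pi u_x\Big)\Big].
\end{align*}
We have $\|q\|\ls\|\tilde\bw_x\|+t^{-1/4}$ and $|\pi_x|\ls|\tilde\bw_x|+|V^c_x||\pi|$. So the last three integrals are bounded by a constant times
\[
t^{-3/2}+\big(t^{-1/2}\|\tilde\bw_x\|+t^{-1}\big)\big(\|\tilde\bw_x\|+t^{-1/4}\big)+t^{-1/2}\|\tilde\bw\|_\infty\|\tilde\bw_x\|+\|\tilde\bw\|_\infty\int\chi_1G\pi^2 .
\]
The last term is absorbed on the left. By H\"older's inequality, the others have time integral $O(T^{-1/4})$. Finally $|\int g\tilde u\Pi|\ls T^{-1/2}$.
\end{proof}

The remaining part of the perturbation in the cone is $h=c_v\zeta+p_m\phi$. For a constant $K\ge1$ to be chosen, let $z$ solve the linear problem
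\begin{equation}\label{z}
z_t=\nu(z/\Theta^c)_{xx}+s,\qquad s=KG_1(h-c_pz),\qquad x\in\mathbb R,\qquad z(T)=0 .
\end{equation}

\begin{lemma}\label{lemz}
Let $A=\iint s^2/G$. Then $A\le C_K$, and
\begin{gather}
\sup_t\|z\|^2+\iint\big(z_x^2+t^{-1}(1+\eta^2)z^2\big)\ls A,\label{z1}\\
\sup_t t^{1/2}\|z\|_\infty^2+\iint\big(z_t^2/G+t\,z_{xx}^2\big)\ls A.\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
Write $z=mn$, with $m$ from Lemma \ref{lemm}, and let $d=\nu m/\Theta^c$. Then $m_t=d_{xx}$, so
\[
mn_t=dn_{xx}+2d_xn_x+s .
\]
Multiply by $\varpi n$, where $\varpi=1+\delta_1\eta^2$, and integrate:
\[
\frac12\frac d{dt}\int\varpi mn^2+\int\varpi dn_x^2+\frac{\delta_1}{2t}\int m\eta^2n^2
=-\int\varpi_x\big(dnn_x+\tfrac12d_xn^2\big)+\int\varpi ns .
\]
Put $I_1=t^{-1/2}\|\eta n\|$ and $I_2=\|n_x\|$. The inequality $\|n\|^2\le2\|xn\|\,\|n_x\|$ says that $t^{-1}\|n\|^2\le2I_1I_2$. Since $|d_x|\ls t^{-1/2}$, the first term on the right is at most
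\[
C\delta_1\big(I_1I_2+I_1^{3/2}I_2^{1/2}\big)\le\tfrac14\delta_1(\inf m)I_1^2+C\delta_1I_2^2 .
\]
It is absorbed if $\delta_1$ is small. The left side then controls $\int(n_x^2+t^{-1}(1+\eta^2)n^2)$. As $t(1+\eta^2)=1/G$, the Cauchy--Schwarz inequality gives \eqref{z1}.

The part $-Kc_pG_1z$ of $s$ contributes a nonpositive term in this computation. Hence \eqref{z1} also holds with $K^2\iint G_1h^2\ls K^2$ in place of $A$. Since $G\le t^{-1}$, it follows that $A\le C_K$.

Next, $y=z/\Theta^c$ solves $y_t=(\nu/\Theta^c)y_{xx}+\tilde s$ with $|\tilde s|\ls|s|+G|z|$. By \eqref{z1}, $\iint(\tilde s^2/G+y_x^2)\ls A$. Multiply the equation by $-(t+x^2)y_{xx}$ and use
\[
-\int(t+x^2)y_ty_{xx}=\frac12\frac d{dt}\int(t+x^2)y_x^2-\frac12\int y_x^2+2\int xy_xy_t .
\]
We obtain $\sup_tt\|y_x\|^2+\iint(y_{xx}^2+y_t^2)/G\ls A$. Together with \eqref{z1}, this gives \eqref{z2}.
\end{proof}

\subsection{Energy estimates}

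\begin{lemma}\label{lemL2}
If $\varepsilon_1$ is small and $T$ is large, then
\begin{equation}\label{L2}
\sup_t\|\bw\|^2+\iint\big[\psi_\xi^2+\zeta_\xi^2+(b+G_1+E)(\phi^2+\zeta^2)\big]\ls\mathcal E_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(x/t)$ be a cutoff equal to $1$ on $\cC_1$ and supported in $\cC_2$. We apply Lemma \ref{lemid} to the corrected profile
\[
(\hat V,\hat U,\hat\Theta)=(V+\chi z/p_m,\ U,\ \Theta+\chi z).
\]
A hat marks quantities formed with this profile; thus the perturbation is $\hat\bw=(\hat\phi,\psi,\hat\zeta)$. In this proof $X=v/\hat V$ and $Y=\theta/\hat\Theta$, and time derivatives of $z$ and $\chi$ are taken at fixed $x$. Put $\hat h=c_v\hat\zeta+p_m\hat\phi=h-c_p\chi z$, so that $s=KG_1\hat h$.

By Lemma \ref{lemz},
\[
\|\hat\bw\|_\infty\ls\varepsilon_1+C_KT^{-1/4},\qquad \sup_t\|\hat\bw\|+\int\|\hat\bw\|_\infty^4dt\le C_K .
\]
In $\cC_2$ we have $\hat P=p_m+O(t^{-1})$ and $\hat\zeta-p_m\hat\phi=v\pi+O(t^{-1})$. Therefore
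\begin{equation}\label{split}
\hat\phi^2+\hat\zeta^2\ls\hat h^2+\pi^2+t^{-2},\qquad |\ln(Y/X)|=|\ln(p/\hat P)|\ls|\pi|+t^{-1}\quad\hbox{in }\cC_2 .
\end{equation}
Define
\[
\cZ=|z_t|+|z_{xx}|+z_x^2+t^{-1/2}|z_x|+t^{-1}|z|+|s| .
\]
Lemma \ref{lemz} and the inequality $\|z_x^2\|\ls\|z\|_\infty\|z_{xx}\|$ give $\int t\|\cZ\|^2dt\le C_K$. By this, \eqref{E} and H\"older's inequality,
\begin{equation}\label{small}
\iint\big(E|\hat\bw|+\cZ|\hat\bw|^2+t^{-1}\cZ|\hat\bw|\big)
\le C_K\int\big(t^{-7/8}\|\hat\bw\|_\infty+\|\cZ\|\,\|\hat\bw\|_\infty+t^{-1}\|\cZ\|\big)dt\le C_KT^{-1/8}.
\end{equation}

\emph{Step 1: the quadratic terms.} The correction changes each of the four quantities in \eqref{coef} by $O(\cZ)$; for the second one use \eqref{DS}. By Young's inequality, the first term on the right of \eqref{id} is at most
\[
\frac{\kappa\hat\Theta Y_\xi^2}{2vY^2}+\frac{\kappa\hat\Theta_\xi^2}{\hat V\hat\Theta}\,\frac{(X-Y)^2}{2XY^2}.
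\]
Here $(X-Y)^2/(2XY^2)=(1+O(\|\hat\bw\|_\infty))\Phi(Y/X)$. Because of the factor $1-\theta_*/\theta_-<1$ in \eqref{coef}, a positive multiple of $b\,\Phi(Y/X)$ is left over. With $V^Bb\,\Phi(X)$ it controls $b(\hat\phi^2+\hat\zeta^2)$. Both $\mathcal H$ and $\mathcal J$ vanish at $\xi=0$. Hence
\begin{align}
\frac d{dt}\int\mathcal H&+c\int\big[(u_\xi-YU_\xi)^2+Y_\xi^2+b(\hat\phi^2+\hat\zeta^2)\big]\nonumber\\
&\le C\int(G_1+E+\cZ)(\hat\phi^2+\hat\zeta^2)-\int\big(\hat S\hat f_0\ln X+\hat f_1\psi+\hat f_2\ln Y\big).\label{step1}
\end{align}
The constants $c,C$ do not depend on $K$, provided that $T$ is large in terms of $K$.

\emph{Step 2: the residuals.} We have $\hat S-S=O(|z|/t)$ and $\hat f_1=f_1+(\hat S-S)_\xi$. After an integration by parts, the new term in $\hat f_1\psi$ contributes $C\iint t^{-1}|z\psi_\xi|\le C_KT^{-1/2}$.

Since $Q=\kappa P(\ln\Theta)_\xi$ and $\kappa p_m=c_p\nu$,
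\[
\hat Q-Q=c_p\nu(\chi z/\Theta^c)_x+R_1,\qquad |R_1|\ls(|z|+t^{-1})(|z_x|+t^{-1/2}|z|).
\]
Using \eqref{z} and $\chi s=s$, we find
\[
\hat f_0=f_0+\chi z_t/p_m+O(R_2),\qquad \hat f_2=f_2-\chi z_t+c_ps-R_{1\xi}+O(R_2),
\]
where $R_2=t^{-1}\big(|z|\mathbf 1_{|x|\ge\delta t}+|z_x|\big)+t^{-3/2}|z|$. Lemma \ref{lemz} gives
\[
\iint R_1^2+\int\|R_2\|\,dt\le C_KT^{-1/2};
\]
for the first term of $R_2$, note that $t^{-1}\eta^2\ge\delta^2$ when $|x|\ge\delta t$.

In $\cC_2$ we have $\hat S=p_m+O(t^{-1})$ and $c_v\ln Y+\ln X=\hat h/\hat\Theta+O(|\hat\bw|^2+t^{-1}|\hat\bw|)$. Therefore
\begin{align*}
-\hat S\hat f_0\ln X-\hat f_2\ln Y={}&-\frac{KG_1\hat h^2}{\hat\Theta}+(\chi z_t-s)\ln\frac YX+R_{1\xi}\ln Y\\
&+O\big((E+R_2+t^{-1}\cZ)|\hat\bw|+\cZ|\hat\bw|^2\big).
\end{align*}
By \eqref{split} and Lemmas \ref{lemac} and \ref{lemz}, the integral of the second term is at most
\[
C\Big(\iint\frac{z_t^2+s^2}G\Big)^{1/2}\Big(\iint_{\cC_2}G(\pi^2+t^{-2})\Big)^{1/2}\le C_KT^{-1/8}.
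\]
The third term is integrated by parts and bounded by $\frac c2Y_\xi^2+CR_1^2$. The remainder is covered by \eqref{small} and the bound for $R_2$.

\emph{Step 3: conclusion.} By \eqref{split} and Lemma \ref{lemac}, the term with $G_1$ in \eqref{step1} contributes at most $C\iint G_1\hat h^2+CT^{-1/4}$, with $C$ independent of $K$. We now fix $K$ so large that the damping term $-KG_1\hat h^2/\hat\Theta$ absorbs it. Since $z(T)=0$, we obtain
\[
\sup_t\|\hat\bw\|^2+\iint\big[(u_\xi-YU_\xi)^2+Y_\xi^2+(b+G_1)(\hat\phi^2+\hat\zeta^2)\big]\ls\mathcal E_0 .
\]
We have $\psi_\xi=(u_\xi-YU_\xi)+(Y-1)U_\xi$ and $\hat\zeta_\xi=\hat\Theta Y_\xi+(Y-1)\hat\Theta_\xi$. Also $U_\xi^2+\hat\Theta_\xi^2\ls b+G_1+E+\cZ$. So $\iint(\psi_\xi^2+\hat\zeta_\xi^2)\ls\mathcal E_0$.

Finally, $A=K^2\iint G_1\hat h^2\ls\mathcal E_0$, and $b\ls t^{-2}$ in $\cC_2$. Thus \eqref{z1} allows us to remove the hats. The term with $E$ in \eqref{L2} is bounded as in \eqref{small}.
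\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We return to the profile \eqref{prof}. The following computations are justified by the usual regularization. Let $r=(\ln(v/V))_\xi$ and $J=u_\xi/v-U_\xi/V$. Then
\[
Dr=(J-f_0/V)_\xi,\qquad D\psi=J_\xi-(p-P)_\xi-f_1,
\]
and so
\[
D(r-\psi)+pr=O\big(|\zeta_\xi|+|\bar\bU_\xi||(\phi,\zeta)|+E\big).
\]
Multiply by $r$ and integrate. Since $\psi(t,0)=0$,
\[
\frac d{dt}\int\Big(\frac{r^2}2-r\psi\Big)+c\int r^2\le\frac12r(t,0)^2+C\int\big[\psi_\xi^2+\zeta_\xi^2+|\bar\bU_\xi|^2(\phi^2+\zeta^2)+E^2\big].
\]
At the boundary $\phi=\phi_t=0$, so the mass equation gives $r(t,0)=\psi_\xi(t,0)/v_-$. By \eqref{E}, \eqref{resE} and \eqref{L2},
\begin{equation}\label{H1a}
\sup_t\|\phi_\xi\|^2+\int\|\phi_\xi\|^2dt\ls\mathcal E_0+\int\|\psi_\xi\|\,\|\psi_{\xi\xi}\|\,dt .
\end{equation}

In the variables $(t,\xi)$, both $\psi_t-\psi_{\xi\xi}/v$ and $c_v\zeta_t-\kappa\zeta_{\xi\xi}/v$ are bounded by a constant times
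\begin{equation}\label{par}
|\bw_\xi|+|\bw_\xi||(\psi_\xi,\zeta_\xi)|+\big(|\bar\bU_\xi|+|\bar\bU_{\xi\xi}|\big)|(\phi,\zeta)|+E .
\end{equation}
The second term has $L^2$ norm at most $C\varepsilon_1\|(\psi_\xi,\zeta_\xi)\|_1$. Multiply by $-\psi_{\xi\xi}$ and $-\zeta_{\xi\xi}$. No boundary terms appear, because $\psi_t=\zeta_t=0$ at $\xi=0$. We get
\begin{equation}\label{H1b}
\sup_t\|(\psi_\xi,\zeta_\xi)\|^2+\int\|(\psi_{\xi\xi},\zeta_{\xi\xi})\|^2dt\ls\mathcal E_0+\int\|\phi_\xi\|^2dt .
\end{equation}
Combining \eqref{L2}, \eqref{H1a}, \eqref{H1b} and Young's inequality gives $\cN_1^2\ls\mathcal E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\varepsilon_0$ and $T_0$ so that $C\mathcal E_0<\varepsilon_1^2/4$. Proposition \ref{prop} and continuation give the global solution and the bound for $\cN(\infty)$. By \eqref{par}, the time derivative of $\|(\psi_\xi,\zeta_\xi)\|^2$ is integrable on $(T,\infty)$. So is
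\[
\frac d{dt}\|\phi_\xi\|^2=\psi_\xi(t,0)^2+2\int\phi_\xi(\psi_{\xi\xi}-f_{0\xi}).
\]
Since $\|\bw_\xi\|^2$ is also integrable, it tends to zero. Hence $\|\bw\|_\infty^2\le2\|\bw\|\,\|\bw_\xi\|\to0$.
\end{proof}

\section{Instability analysis}

We now prove Theorem \ref{thmB}. In the conservative variables $W=(v,u,c_v\theta+u^2/2)$, the system \eqref{L} reads
\[
W_t+F_\xi=0,\qquad F=W-(u,\ \tau,\ \tau u+q).
\]
Let $\cL$ and $\cL^B$ be the linearizations of the flux $F$ at $\bar\bU$ and at $\bU^B$. They are first-order differential operators. Products of vectors below are bilinear.

\subsection{The adjoint wave}

\begin{lemma}\label{lemcor}
With $k$ and $w$ as in \eqref{defN}, let
\[
\Xi^B(\xi)=\int_\xi^\infty\Big(\frac{\kappa kP^B}{V^B},\ U^B+\kappa k,\ -1\Big)\,w\,d\xi' .
\]
Then $\Xi^B$ and $\Xi^B_\xi$ decay exponentially, $\Xi^B_2(0)=u_*+\Gamma$, $\Xi^B_3(0)=-1$, and
\[
\int_0^\infty\Xi^B_\xi\cdot\cL^BZ\,d\xi=0\qquad\hbox{for all }Z\in H^1_0 .
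\]
\end{lemma}

\begin{proof}
Only the last assertion needs proof. We drop the superscript $B$ and write $Z=(\phi,\ \psi,\ c_v\zeta+U\psi)$. The variations of $\tau$ and $q$ are
\[
\dot\tau=\frac{\psi'-\zeta+P\phi}V-\frac{U'\phi}{V^2},\qquad \dot q=\frac{\kappa\zeta'}V-\frac{\kappa\Theta'\phi}{V^2},
\]
and
\[
\cL^BZ=(\dot F_1,\dot F_2,\dot F_3)=\big(\phi-\psi,\ \psi-\dot\tau,\ c_v\zeta+(U+S)\psi-U\dot\tau-\dot q\big).
\]
Let $n=\zeta-k\psi$. Using $\Theta'=kU'$, we find
\begin{align*}
\dot F_3-(U+\kappa k)\dot F_2-\frac{\kappa kP}V\dot F_1
&=c_v\zeta+(S-\kappa k)\psi-\frac\kappa V(\zeta'-k\psi')-\frac{\kappa k}V(\zeta-P\psi)\\
&=\Big(c_v-\frac{\kappa k}V\Big)n-\frac\kappa Vn'+e(\xi)\psi
\end{align*}
for some function $e$. For the translation mode $(\phi,\psi,\zeta)=(U',U',\Theta')$ we have $\cL^BZ=0$ and $n=0$. Hence $e=0$. By the definition of $w$, it follows that $\Xi^B_\xi\cdot\cL^BZ=-\kappa(wn/V)'$. The integral vanishes because $n(0)=0$.
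\end{proof}

Let $\mathbf e=(0,1,0)$ and $\mathbf n=(-p_*,\ -(\gamma-1)u_*,\ \gamma-1)/(\gamma p_*)$. At both $\bU_*$ and $\bU_+$ we have $\nabla_Wp=a^2\mathbf n$. Thus $a\mathbf n\pm\mathbf e$ are left eigenvectors of the Jacobian of the Euler flux $(-u,p,pu)$, with eigenvalues $\pm a$. Choose $\lambda\in\mathbb C$ with $\Lambda^\lambda=\varrho$, so that ${\rm Re}\,\lambda=\alpha+\frac12$. Define
\[
\Xi^O=\begin{cases}
r_c(t-x/a_*)^{-\lambda}(a_*\mathbf n+\mathbf e)+(t+x/a_*)^{-\lambda}(a_*\mathbf n-\mathbf e),&-t\le x\le0,\\[1mm]
(1-r_c)(t+x/a_+)^{-\lambda}(a_+\mathbf n-\mathbf e),&x\ge0 .
\end{cases}
\]
On each side of $x=0$, this solves the adjoint of the Euler equations linearized at the constant state there. It is continuous at $x=0$, since $a_*(1+r_c)=a_+(1-r_c)$. Moreover
\[
|\Xi^O|\ls(t+|x|)^{-\alpha-1/2},\qquad |\Xi^O_\xi|\ls(t+|x|)^{-\alpha-3/2}.
\]

At the boundary $\Xi^O=t^{-\lambda}\mathbf b$ for a constant vector $\mathbf b$. Since $a_*\big(n_2+(u_*+\Gamma)n_3\big)=N$,
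\[
b_2+(u_*+\Gamma)b_3=r_c(1+M)^{-\lambda}(N+1)+(1-M)^{-\lambda}(N-1)=0,
\]
by the choice of $\lambda$. Consequently the \emph{adjoint wave}
\[
\Xi=\Xi^O+b_3\,t^{-\lambda}\,\Xi^B(\xi)
\]
satisfies $\Xi_2=\Xi_3=0$ at $\xi=0$. Also $\|\Xi(t)\|\ls t^{-\alpha}$.

\subsection{Proof of Theorem \ref{thmB}}

For an integer $K$, let $\mathcal X_K$ be the set of $\bw_0$ that have a global solution with
\[
K^{-1}\le v,\theta\le K,\qquad |u|\le K,\qquad \cN(t)\le Kt^\beta .
\]
It suffices to show that each $\mathcal X_K$ is nowhere dense. Constants may now depend on $K$ and $T$. Take two solutions with data in $\mathcal X_K$, with perturbations $\bw^1$ and $\bw^2$, and let $Z=W^1-W^2$.

\emph{Step 1: a constraint from the future.} We claim that
\begin{equation}\label{future}
\Big|\int\Xi(t_0)\cdot Z(t_0)\,d\xi\Big|\ls t_0^{-\alpha+\beta-1/4}\qquad\hbox{for }t_0\ge T .
\end{equation}
Expand both fluxes about $\bar\bU$. Since $F$ is affine in $W_\xi$,
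\[
F^1-F^2=\cL Z+\mathcal R,\qquad |\mathcal R|\ls\sum_i\big(|\bw^i|^2+|\bw^i||\bw^i_\xi|\big).
\]
At $\xi=0$ the first component of $F^1-F^2$ vanishes, and so do $\Xi_2$ and $\Xi_3$. Hence
\begin{equation}\label{dual}
\frac d{dt}\int\Xi\cdot Z=\int\big(\Xi_t\cdot Z+\Xi_\xi\cdot\cL Z+\Xi_\xi\cdot\mathcal R\big).
\end{equation}
Put $I_0=\sum_i\|\bw^i\|$ and $I_1=\sum_i\|\bw^i_\xi\|$.

Consider first the part $\Xi^O$. The $L^2$ distance from $\bar\bU$ to the piecewise constant state is $O(t^{1/4})$, and $\|\bar\bU_\xi\|\ls1$. So the linear terms, including the viscous ones, are $O(t^{-\alpha-5/4}I_0+t^{-\alpha-1}I_1)$. The term with $\mathcal R$ is $O(t^{-\alpha-3/2}(I_0^2+I_0I_1))$.

Consider next the part containing $\Xi^B$. Its time derivative contributes $O(t^{-\alpha-3/2}I_0)$. We have $\cL=\cL^B$ for $\xi\le(1-\delta)t$. So Lemma \ref{lemcor} shows that the term with $\cL Z$ is $O(e^{-ct}(I_0+I_1))$. Since $|\bw^i|\le\xi^{1/2}\|\bw^i_\xi\|$, the term with $\mathcal R$ is $O(t^{-\alpha-1/2}I_1^2)$.

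On $[t,2t]$ we have $I_0\ls t^\beta$ and $\int I_1^2\ls t^{2\beta}$. The right side of \eqref{dual} therefore has integral over $[t,2t]$ at most
\[
Ct^{-\alpha}\big(t^{\beta-1/4}+t^{2\beta-1/2}\big)\ls t^{-\alpha+\beta-1/4},
\]
because $\beta<\frac14$. Also $|\int\Xi\cdot Z|\ls t^{\beta-\alpha}\to0$. Summing over dyadic intervals proves \eqref{future}.

\emph{Step 2: distant data do not act at once.} Subtract the equations \eqref{L} for the two solutions. Multiply the three differences by the corresponding components of $e^{-\xi}(\bw^1-\bw^2)$, which vanishes at $\xi=0$. The viscous and thermal terms absorb the derivatives of the differences of $u$ and $\theta$. We obtain, for a norm $|\cdot|$ equivalent to the Euclidean one,
\[
\frac d{dt}\int e^{-\xi}|\bw^1-\bw^2|^2\ls\Big(1+\sum_i\|(u^i_\xi,\theta^i_\xi)\|_\infty^2\Big)\int e^{-\xi}|\bw^1-\bw^2|^2 .
\]
The bracket has integral $O(t)$ over $[T,t]$. Hence, for some constant $C_1$,
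\begin{equation}\label{prop2}
\int e^{-\xi}|Z(t)|^2\ls e^{C_1t}\int e^{-\xi}|\bw^1_0-\bw_0^2|^2 .
\end{equation}

\emph{Step 3: the contradiction.} Suppose that $\mathcal X_K$ is dense in a ball with center $\bw_0$. Choose a real function $f\in C_c^\infty(2,3)$ such that $\|f\|_1$ is less than the radius of the ball and $\int f(y)y^{-\lambda}dy\ne0$. For large $L$ put
\[
f_L=L^{-1/2}f(x/L),\qquad x=\xi-T .
\]
Then $\bw_0+f_L\mathbf e$ lies in the ball. Choose $\bw_0^1,\bw_0^2\in\mathcal X_K$ within $e^{-2L}$, in $H^1$, of $\bw_0+f_L\mathbf e$ and of $\bw_0$ respectively. Let $t_0=\varepsilon L$, where $\varepsilon>0$ is fixed with $\varepsilon(1+C_1+a_+)\le\frac14$.

Take a smooth function $\chi_2$ with $\chi_2=0$ on $(-\infty,\frac12]$ and $\chi_2=1$ on $[1,\infty)$. Put
\[
\Xi^F=\chi_2\big((x+a_+t)/L\big)\,\Xi^O,\qquad T\le t\le t_0 .
\]
This function is supported in $x\ge L/4$, where $\bar\bU-\bU_+$ is exponentially small. It solves the adjoint Euler equations at $\bU_+$, and $|\Xi^F_\xi|\ls(L+|x|)^{-\alpha-3/2}$. Applying \eqref{dual} to $\Xi^F$ gives
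\[
\Big|\int\Xi^F(t_0)\cdot Z(t_0)-\int\Xi^F(T)\cdot Z(T)\Big|\ls L^{-\alpha+2\beta-1/2}=o(L^{-\alpha}).
\]
Apart from the exponentially small tail of $\Xi^B$, the difference $(\Xi-\Xi^F)(t_0)$ is supported in $\xi\le(1+\varepsilon)L$. By \eqref{prop2}, the square of the $L^2$ norm of $Z(t_0)$ on this set is at most
\[
Ce^{(1+\varepsilon)L+C_1\varepsilon L-2L}\ls e^{-L/2}.
\]
Hence
\[
\int\Xi(t_0)\cdot Z(t_0)=\int\Xi^F(T)\cdot Z(T)+o(L^{-\alpha}).
\]
Finally, $Z(T)=f_L\,(0,1,u_+)+o(1)$ in $L^2$, and $\mathbf n\cdot(0,1,u_+)=0$. Therefore
\[
\int\Xi^F(T)\cdot Z(T)=-(1-r_c)\,a_+^\lambda\,L^{1/2-\lambda}\int f(y)y^{-\lambda}dy+o(L^{-\alpha}).
\]
The main term has modulus $cL^{-\alpha}$ with $c>0$. For large $L$ this contradicts \eqref{future}, since $\beta<\frac14$. The proof of Theorem \ref{thmB} is complete. \qed

\section*{Appendix: Proofs of Lemmas \ref{lemBL} and \ref{lemN}}

Here $(V,U,\Theta)$ denotes the layer.

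\begin{proof}[Proof of Lemma \ref{lemBL}]
If $S\le0$ at some point, then $U'>0$ from there on and $S$ stays nonpositive. This contradicts $S\to p_*$. So $S>0$. Differentiating \eqref{ODE} gives
\[
U''=(U-S)U'+\frac U\kappa Q,\qquad Q'=SU'+\frac{c_vU}\kappa Q .
\]
This linear system for $(U',Q)\ne0$ has positive off-diagonal coefficients. If $U'Q\ge0$ at some point, then $U'$ and $Q$ have the same strict sign afterwards, and $|Q|$ increases. This contradicts $Q\to0$. Hence $U'\Theta'<0$.

Now let the layer be expansive. We parametrize it by $d=u_*-U>0$ and put
\[
I=p_*d+\frac{d^2}2,\qquad y=\frac{\Theta-\theta_*}I>0 .
\]
Then $S=p_*+d=dI/dd$. Also $Q=-(1-c_vy)I$, so $c_vy<1$. From \eqref{ODE} and $\theta_*=p_*u_*$,
\[
0<\frac{SU'}{UI}=J(d,y):=\frac{p_*+d}{u_*-d}\Big(y-\frac{u_*-p_*-d}{p_*+d/2}\Big).
\]
Both factors are increasing in $d$, and the second is increasing in $y$. Since $|k|=d\Theta/dd=S(1-c_vy)/(\kappa J)$, we have
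\[
I\,\frac{dy}{dd}=|k|-yS=-\frac{S}{\kappa J}\,H,\qquad H=\kappa yJ+c_vy-1 .
\]

Suppose that $H<0$ at some $d_1$. As $d$ decreases from $d_1$, the function $y$ decreases while $H<0$. Then $J$ and $H$ decrease as well. Thus $H\le H(d_1)<0$ and $J\le J(d_1)$ on $(0,d_1]$. This gives $dy/dd\ge c/d$, so $y\to-\infty$ as $d\to0$, which is impossible.

Hence $H\ge0$, that is, $|k|\le yS$. It follows that
\[
Q'=(S-c_v|k|)U'>0,\qquad \frac{\kappa(\Theta')^2}V=|Q||k|U'\le IySU'=(\Theta-\theta_*)SU'. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemN}]
(a) For an expansive layer, $U+\kappa k<u_*$, so $\Gamma<0$. Let the layer be compressive and $\kappa\ge c_p$. By \eqref{ODE},
\[
B:=Q+U'=c_p(\Theta-\theta_*)+\tfrac12(U^2-u_*^2),\qquad B'=UB-(\kappa-c_p)\Theta' .
\]
Since $\Theta'>0$ and $B\to0$, we have $B\ge0$. Thus $U+\kappa k=UB/U'\le0$, and again $\Gamma<0$.

(b) The hypothesis means that $\kappa-c_v<1/(\gamma+1)$. Take
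\[
u_*=v_*=\frac{\gamma-1}{\gamma+1},\qquad p_*=\frac2{\gamma+1}.
\]
Then $M^2=(\gamma-1)/(2\gamma)<1$, $S=1-U$ and $Q=c_v\Theta-S^2/2$. Follow the branch $U>u_*$ of the stable manifold backward. By Lemma \ref{lemBL}, $U'<0<Q$ as long as $\Theta>0$, that is,
\[
\frac{S^2}{2c_v}<\Theta<SU .
\]
The closure of this region meets $\Theta=0$ only at the equilibrium $(U,\Theta)=(1,0)$. So the orbit exists for all $\xi\in\mathbb R$ and tends to $(1,0)$ as $\xi\to-\infty$.

The ratio $y=\Theta/S\in(0,1)$ satisfies
\[
y'=\frac U\kappa\Big(c_vy-\frac S2\Big)-y(U-y)=y\Big(y-1+\frac{c_v}\kappa\Big)+o(1)\qquad\hbox{as }\xi\to-\infty .
\]
Let $y_0=\max\{0,\ 1-c_v/\kappa\}$ and $y_1>y_0$. For very negative $\xi$, the derivative $y'$ has a positive lower bound whenever $y\ge y_1$. Hence $\limsup_{\xi\to-\infty}y\le y_0$. Since $\kappa|k|=U(c_vy-S/2)/(U-y)$, we get
\[
\limsup_{\xi\to-\infty}\kappa|k|\le\frac{c_vy_0}{1-y_0}=\max\{0,\ \kappa-c_v\}<\frac1{\gamma+1}.
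\]
In particular, $k$ is bounded on $\mathbb R$.

Each translate $(U,\Theta)(\xi_0+\cdot)$ is a compressive layer, and its density satisfies $w\le Ce^{-c\xi}$ uniformly in $\xi_0$. So $\Gamma$ depends continuously on $\xi_0$, and
\[
\liminf_{\xi_0\to-\infty}\Gamma>1-\frac1{\gamma+1}-u_*=c_vu_*,\qquad \lim_{\xi_0\to+\infty}\Gamma=\kappa k(+\infty)\le0 .
\]
As $N=M\Gamma/(c_vu_*)$, some translate has $M<N<1$.
\end{proof}

\end{document}
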